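\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\I{\mathcal{I}}
\def\calG{\mathcal{G}}
\def\Xb{\bar X}
\def\one{\mathbf{1}}
\def\var{\mathrm{Var}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE Optimal Testing Using Surrogate Information:\\[2mm] Whom to Follow and for How Long}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Surrogate markers promise shorter and cheaper trials, but how much they can save without invalidating the test has been known only for special designs. We solve this problem for a randomized trial in which markers are measured at a sequence of visits. The investigator specifies a budget, a deadline, and a bound, possibly infinite, on how far the markers may mislead for each kind of patient. We determine the largest asymptotic power over all adaptive ways of enrolling and following patients and all valid tests. We attain it with a test whose level is guaranteed at every sample size. The optimal design is explicit: each patient is followed according to an optimal stopping rule indexed by order of arrival. With no deadline and no surrogacy assumption it is a Gittins index rule, and the least cost of a trial has a closed form that extends Neyman allocation to any number of visits. The solution also identifies the patients for whom the outcome should be replaced outright. No parametric, smoothness or monotonicity assumptions are made. An example shows that two-phase designs, and designs that select patients at baseline, can cost arbitrarily many times more than the optimum.
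\end{abstract}

\section{Introduction}

Much of the cost and duration of a clinical trial comes from following patients until the primary outcome is known. Earlier measurements often predict that outcome well, and investigators have long hoped to test a treatment using such surrogate markers instead (Prentice, 1989). The danger is that a treatment can improve the marker and still harm the patient (VanderWeele, 2013). The practical question is therefore quantitative. Given what one is prepared to assume about the markers, whom should a trial follow, for how long, and what power can it then reach?

One line of work replaces the outcome by a prediction learned in an earlier study (Parast, Cai and Tian, 2019). Knowlton and Parast (2025) allow the marker to be useful for only some patients. Their procedure, ETSI, measures the marker in a baseline region of strong surrogacy and the outcome elsewhere. Its validity rests on transportability and monotonicity conditions, which together exclude a harmful treatment in advance. The region is an input to the method, and neither the design nor the test is shown to be optimal.

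A second line measures the outcome on a random subsample and needs no surrogacy assumption (Pepe, 1992; Kallus and Mao, 2025). For a \emph{given} pattern of dropout or delay, efficient estimation is well understood (Robins, Rotnitzky and Zhao, 1995; Tsiatis and Davidian, 2022). The optimal \emph{design} is known when there is one subsampling decision: sample in proportion to the residual standard deviation divided by the square root of the cost (Neyman, 1938; Gilbert, Yu and Rotnitzky, 2014; Zrnic and Cand\`es, 2024; Angelopoulos et al., 2025; Wang et al., 2026). With several predictors, Cowen-Breen et al.\ (2026) optimize how often each subset is queried, and Brawand et al.\ (2026) choose a subset from baseline covariates. In simulation, the best truncation of sample paths is known when it does not depend on the path (Glasserman and Staum, 2003; Rhee and Glynn, 2015). Path-dependent truncation was proposed by Glasserman and Staum (2001), and has been optimized when paths can also be duplicated (Rath et al., 2022). These results do not cover repeated decisions that depend on a patient's evolving markers. The obstacle is that patients cannot be duplicated, so the probability of remaining in follow-up can only fall. An uninformative visit may be worth its cost because of what later visits might reveal.

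In this paper, we solve the problem for any number of visits, under a budget, a deadline, and prespecified bounds on surrogate failure. The bounds range from complete trust within a subgroup, as in ETSI, to no trust at all. We find a constant $\I$ such that no valid trial, however adaptive, has asymptotic power above $\Phi(\sqrt{\I}-z_\alpha)$, and we construct a trial with guaranteed finite-sample level that reaches this power. We then compute $\I$ and the optimal design by a backward recursion. Consequences include a formula for the least cost of a trial, a necessary and sufficient condition for early discontinuation to save anything, and the optimal region in which to replace the outcome. To our knowledge, the optimal design was not previously known even with no deadline and no surrogacy assumption.

Our proofs build on several existing ideas. The reduction of monotone control to a family of stopping problems is due to Karatzas and Shreve (1984) and Bank and El Karoui (2004). The index is that of Gittins (1979), and its running minimum appears in Weber (1992). Trading bias against variance through a least favorable direction follows Donoho (1994) and Armstrong and Koles\'ar (2018). Armstrong (2022) uses likelihood expansions to bound the efficiency of adaptive treatment assignment, and Romano and Wolf (2000) combine finite-sample validity with asymptotic efficiency for a bounded mean.

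Section 2 gives the setting and assumptions. Section 3 presents the power bound and the test that attains it, and Section 4 solves the design problem. Section 5 contains an example and Section 6 a discussion. Proofs are in the appendices.

\section{Setting and Assumptions}

\subsection{Notation and Setting}

A patient can attend visits $0,1,\dots,K$ in this order. Visit $0$ is enrollment and reveals $X_0=(W,G)$. Here $W$ holds the baseline covariates, and the treatment indicator $G$ is independent of $W$ and equals $1$ with known probability $p\in(0,1)$. For $0<k<K$, visit $k$ reveals a vector of markers $X_k=S_k$. Visit $K$ reveals the primary outcome $X_K=Y\in[0,1]$. Write $\Xb_k=(X_0,\dots,X_k)$ and $X=\Xb_K$. All laws $Q$ of $X$ considered below respect this randomization. With $\Delta(Q)=E_Q(Y\mid G=1)-E_Q(Y\mid G=0)$, we wish to test
\[
H_0:\ \Delta(Q)\le 0\qquad\text{against}\qquad H_1:\ \Delta(Q)>0
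\]
at level $\alpha\in(0,1/2)$. Let $z_\alpha=\Phi^{-1}(1-\alpha)$ and $x_+=\max(x,0)$.

A sequence $(x_0,\dots,x_K)$ is \emph{predictable} if each $x_k$ is a Borel function of $\Xb_{k-1}$, with $x_0$ constant. A \emph{stopping rule} is a last visit $\tau\in\{-1,0,\dots,K\}$ such that $\one\{\tau\ge k\}$ is predictable. The value $-1$ means that the patient is not enrolled.

Following Knowlton and Parast (2025), we call the earlier study Study A and the new one Study B. In Study B, $n$ candidates with independent and identically distributed records arrive in turn. Resources are limited in two ways.
\begin{itemize}
\item \emph{Budget.} Visit $k$ costs $c_k$, where $c$ is predictable, nonnegative and bounded. The total cost may not exceed $nb$, where $b>0$.
\item \emph{Deadline.} Only the first $\lceil na_k\rceil$ candidates can reach visit $k$, where $1=a_0\ge\dots\ge a_K>0$. Put $a_{K+1}=0$.
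\end{itemize}
For example, suppose that candidates arrive at a constant rate until the analysis at time $T$, and that visit $k$ falls $T_k$ after entry. Then $a_k=1-T_k/T$. The case $a_K=1$ means that there is no deadline.

A \emph{trial} is any procedure of the following kind. Using all data seen so far and independent random numbers, it repeatedly chooses a candidate and observes that candidate's next visit, within the budget and the deadline. It then stops and decides whether to reject $H_0$. This covers screening, outcome-dependent subsampling, designs that learn from accumulating data, and group sequential tests.

Study A supplies a planning law $P$, which we treat as given until Section 4.3. As usual in power calculations, effects are of order $n^{-1/2}$, so we take $\Delta(P)=0$. The effect of treatment on the markers under $P$ is unrestricted. We fix regular conditional distributions of $X_k$ given $\Xb_{k-1}$ under $P$, and $E$ without a subscript refers to them. Let $\mu_k=E(Y\mid\Xb_k)$ and $Z=G/p-(1-G)/(1-p)$, and define
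\begin{equation}\label{D}
D_0=\mu_0(W,1)-\mu_0(W,0),\qquad D_k=Z(\mu_k-\mu_{k-1})\quad(k\ge1).
\end{equation}
Under $P$ these are bounded martingale differences, and $v_k=E(D_k^2\mid\Xb_{k-1})$ is the variance that visit $k$ is expected to resolve. Since $E_Q(Z\mu_0\mid W)=D_0$, every law $Q$ satisfies
\begin{equation}\label{tel}
\Delta(Q)=\sum_{k=0}^K E_Q(D_k)=\sum_{k=0}^K E_Q\{d_k(Q)\},\qquad d_k(Q)=E_Q(D_k\mid\Xb_{k-1}).
\end{equation}
Thus $d_k(Q)$ is the part of the treatment effect that emerges at visit $k$ and was missed by the previous prediction.

\subsection{Assumptions}

The investigator specifies a predictable sequence of tolerances $\gamma_k\in[0,\infty]$. For validity, we require only the following of the law $Q$ in Study B:
\begin{enumerate}
\item[] (C1) $d_k(Q)\ge-\gamma_k/\sqrt n$ almost surely, for every $k$.
\end{enumerate}
A trial is \emph{valid} if it rejects with probability at most $\alpha$ under every $Q$ that satisfies $H_0$ and (C1). Power is evaluated along alternatives $P_n$, for which we require:
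\begin{enumerate}
\item[] (C2) $\sum_k E(v_k\one\{\gamma_k=\infty\})>0$;
\item[] (C3) $\|P_n-P\|_{TV}=O(n^{-1/2})$, $\sqrt n\,\Delta(P_n)\to\delta>0$, and $d_k(P_n)=0$ on $\{\gamma_k<\infty\}$.
\end{enumerate}

When $\gamma\equiv\infty$, (C1) is vacuous, and a valid trial is protected against every failure of surrogacy or transportability. Where $\gamma_k=0$, the investigator asserts that no harm is hidden from the markers. Intermediate values allow hidden harm comparable in size to the effect being sought. Condition (C2) says that some source of variation is not taken on trust. Condition (C3) asks for power when the trusted predictions are in fact correct. Such alternatives exist for every $\delta$: multiply the $k$th conditional law of $P$ by $1+sD_k\one\{\gamma_k=\infty\}/\sqrt n$ for a suitable $s$. We assume (C2) and (C3) from now on.

\medskip
\noindent\textit{Remark 1.} The setting of ETSI has $K=2$, with $W$ the indicator of the region of strong surrogacy. Take $\gamma_2=0$ in that region and all other tolerances infinite. Within the region, let $\mu_1$ in both arms be the control-arm regression from Study A. Conditions (C3) and (C4) of Knowlton and Parast (2025) then imply our (C1), and their other conditions are not needed. A marker that is not collected outside the region is represented there by a constant $S_1$ with $c_1=0$.

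\section{Proposed Testing Procedure}

\subsection{A Power Bound for All Trials}

A \emph{design} is a predictable sequence $\pi$ with $\pi_0\ge\dots\ge\pi_K\ge0$ and $\pi_k\le a_k$. Here $\pi_k$ is the probability that a randomly chosen candidate with history $\Xb_{k-1}$ attends visit $k$. Let $\Pi$ be the set of designs, let $C(\pi)=\sum_kE(c_k\pi_k)$, and let $\Pi_b=\{\pi\in\Pi:C(\pi)\le b\}$.

Suppose that the conditional law of visit $k$ is multiplied by $1-g_kD_k/\sqrt n$. This lowers $d_k$ by $g_kv_k/\sqrt n$, and an observation of that visit carries information $g_k^2v_k/n$ about the change. The changes that respect (C1) and remove the whole treatment effect form the set
\[
\calG=\Big\{g\ge0\text{ bounded and predictable}:\ g_kv_k\le\gamma_k\text{ for all }k,\ \ \sum_kE(g_kv_k)>\delta\Big\}.
\]
Define
\begin{equation}\label{I}
\I=\sup_{\pi\in\Pi_b}\I(\pi),\qquad \I(\pi)=\inf_{g\in\calG}\sum_kE(\pi_kg_k^2v_k).
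\end{equation}

\begin{theorem}\label{bound}
Every sequence of valid trials satisfies
\[
\limsup_{n\to\infty}P_n(\text{reject }H_0)\le\Phi(\sqrt{\I}-z_\alpha).
\]
\end{theorem}

\noindent The proof is in Appendix A. The trials need not arise from a design, and their sampling frequencies need not converge.

\subsection{Proposed Pooled Treatment Effect Quantity}

For $t>0$ and $u>0$ define
\begin{equation}\label{r}
r_k(u)=\min\Big(\frac{t^2v_k}{u^2},\frac{\gamma_k^2}{v_k}\Big),\qquad F(t,\pi)=\sum_kE\int_{\pi_k}^\infty r_k(u)\,du,
\end{equation}
with $r_k=0$ where $v_k=0$. The next lemma, also proved in Appendix A, removes $g$ from (\ref{I}).

\begin{lemma}\label{dual}
We have $0<\I<\infty$ and $\I=\max\{2t\delta-F(t,\pi):t>0,\ \pi\in\Pi_b\}$.
\end{lemma}

Let $(t,\pi^*)$ attain this maximum; Section 4 shows how to find it. To keep all probabilities positive and leave a small reserve in the budget, put
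\[
\epsilon_n=a_K/\log(n+2),\qquad \pi^n_k=(1-\epsilon_n)\pi_k^*+\epsilon_n^2,\qquad t_n=(1-\epsilon_n)t.
\]
Then $\pi^n\in\Pi$. Define weights and bias allowances
\[
w_k=\min\Big(1,\frac{\pi_k^n\gamma_k}{t_nv_k}\Big),\qquad e_k=(1-w_k)\gamma_k,
\]
with $w_k=1$ and $e_k=0$ where $v_k=0$ or $\gamma_k=\infty$. Our pooled quantity is
\[
\Delta_w(Q)=\sum_kE_Q(w_kD_k-e_k/\sqrt n).
\]
A fraction $w_k$ of the contribution of visit $k$ is measured, and the rest is given the worst value that (C1) allows. By (\ref{tel}) and (C1),
\begin{equation}\label{lower}
\Delta_w(Q)\le\Delta(Q).
\end{equation}
In the setting of Remark 1 with $v_2>0$, $\Delta_w$ is the pooled quantity of ETSI. When $\gamma\equiv\infty$, it equals $\Delta$.

\subsection{Proposed Testing Procedure}

Draw independent $U_i$, uniform on $((i-1)/n,i/n]$. Candidate $i$ attends visit $k$ if and only if $U_i\le\pi_k^n$, evaluated at that candidate's history. This rule respects the deadline and can be run in real time. Let
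\[
\xi_i=\sum_{k=0}^K\frac{\one\{U_i\le\pi_k^n\}}{\pi_k^n}\Big(w_kD_k-\frac{e_k}{\sqrt n}\Big),
\]
again evaluated for candidate $i$. Since $n^{-1}\sum_i\Pr(U_i\le x)=x$ on $[0,1]$, the average of the $\xi_i$ is unbiased for $\Delta_w(Q)$ under every $Q$. Because $e_k\le tv_k/\epsilon_n^2$, there is a known constant $\rho_n=O(\log^2n)$ with $|\xi_i|\le\rho_n$. Put $\eta_n=\alpha n^{-1/6}/3$, and reject $H_0$ when
\begin{equation}\label{test}
\sum_{i=1}^n\xi_i>z_{\alpha-2\eta_n}\Big(\sum_{i=1}^n\xi_i^2\Big)^{1/2}+2\rho_n\eta_n^{-3/2}.
\end{equation}
If a scheduled visit would exceed the budget, the trial ends without rejecting.

\begin{theorem}\label{attain}
This trial is valid for every $n$, and $P_n(\text{reject }H_0)\to\Phi(\sqrt{\I}-z_\alpha)$.
\end{theorem}

\noindent The proof is in Appendix B. Validity does not require $Q$ to be close to $P$, and it also holds if an overrun of the budget is permitted.

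\section{Study Design}

Theorems \ref{bound} and \ref{attain} identify the best possible power, but through an optimization over nested functions of the whole history. We now solve that optimization.

\subsection{The Optimal Design}

Fix $t>0$ and a price $\lambda\ge0$. Consider the candidate who arrives a fraction $u$ of the way through accrual. Charge this candidate $\lambda c_k$ for each visit attended and $r_k(u)$ for each visit missed. The net benefit of attending visit $k$, and acting optimally afterwards, is given by the backward recursion
\begin{equation}\label{rec}
B_k(u)=r_k(u)-\lambda c_k+\one\{u\le a_{k+1}\}\,E\{B_{k+1}(u)_+\mid\Xb_{k-1}\},
\end{equation}
where the last term vanishes for $k=K$. The least expected charge is
\[
L_{t,\lambda}(u)=\sum_kE\{r_k(u)\}-\one\{u\le1\}B_0(u)_+ .
\]
Each $B_k$ is nonincreasing in $u$. With $\sup\emptyset=0$, define the thresholds
\[
\underline u_k=\sup\{u\in(0,a_k]:B_k(u)>0\},\qquad \overline u_k=\sup\{u\in(0,a_k]:B_k(u)\ge0\},
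\]
and the designs $\underline\pi_k=\min_{j\le k}\underline u_j$ and $\overline\pi_k=\min_{j\le k}\overline u_j$. They differ only in how ties are broken.

\begin{theorem}\label{design}
The constant in Theorems \ref{bound} and \ref{attain} is
\begin{equation}\label{value}
\I=\max_{t>0}\ \min_{\lambda\ge0}\Big\{2t\delta+\lambda b-\int_0^\infty L_{t,\lambda}(u)\,du\Big\}.
\end{equation}
Let $t$ attain the maximum and let $\lambda$ attain the corresponding minimum. If $\lambda=0$, let $\pi^*=\underline\pi$. If $\lambda>0$, some convex combination $\pi^*$ of $\underline\pi$ and $\overline\pi$ has $C(\pi^*)=b$. In either case $(t,\pi^*)$ attains the maximum in Lemma \ref{dual}.
\end{theorem}

\noindent The proof is in Appendix C. Patients interact only through the two numbers $t$ and $\lambda$. Among patients with the same history, earlier arrivals are followed at least as long as later ones.

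Taking $k=K$ in (\ref{rec}) shows at once where the markers should replace the outcome.

\begin{corollary}\label{region}
Suppose that $\lambda>0$ and $c_K>0$, and let
\[
\Omega=\{\gamma_K<\sqrt{\lambda c_Kv_K}\}.
\]
Then $\pi_K^*=0$ on $\Omega$. Where $\gamma_K>\sqrt{\lambda c_Kv_K}$, both thresholds for the last visit equal $\min\{a_K,\,t\sqrt{v_K/(\lambda c_K)}\}$.
\end{corollary}

Outright replacement in a subgroup, the central idea of ETSI, is therefore optimal even when trust in the markers is only partial. The optimal region compares the possible bias with the noise and the cost of the outcome. It may depend on the observed markers, and it is not defined by the proportion of treatment effect explained. Outside it, the outcome is in general still subsampled.

\subsection{The Least Cost of a Trial}

Suppose now that each $\gamma_k$ takes only the values $0$ and $\infty$. In this subsection, replace $v_k$ by $v_k\one\{\gamma_k=\infty\}$. Then $F(t,\pi)=t^2V(\pi)$, and Lemma \ref{dual} gives
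\begin{equation}\label{V}
\I=\delta^2/V^*,\qquad V^*=\min_{\pi\in\Pi_b}V(\pi),\qquad V(\pi)=\sum_kE(v_k/\pi_k),
\end{equation}
with $0/0=0$. Neither the optimal design nor the test depends on $\delta$, so one trial is optimal for all effect sizes.

Assume that the costs are bounded away from zero, and define
\[
R_k(y)=v_k-yc_k+E\{R_{k+1}(y)_+\mid\Xb_{k-1}\},\qquad R_{K+1}=0.
\]
The function $R_k$ is continuous and strictly decreasing, with a unique root $\Gamma_k\ge0$. This root is the Gittins index: the largest ratio of expected variance resolved to expected cost that can be achieved by attending visit $k$ and then following a stopping rule. Put
\begin{equation}\label{Lambda}
\Lambda=\sum_{k=0}^KE\Big(c_k\min_{j\le k}\sqrt{\Gamma_j}\Big).
\end{equation}

\begin{corollary}\label{gittins}
Suppose that there is no deadline and that candidates are plentiful, in the sense that $b<\Lambda/\sqrt{\Gamma_0}$.
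\begin{enumerate}
\item[(a)] The design $\pi_k^*=(b/\Lambda)\min_{j\le k}\sqrt{\Gamma_j}$ is optimal, and $\I=\delta^2b/\Lambda^2$.
\item[(b)] Complete follow-up of everyone enrolled, that is, a constant design, is suboptimal if and only if some stopping rule $\tau$ satisfies
\begin{equation}\label{worth}
\frac{E\sum_{k\le\tau}v_k}{E\sum_{k\le K}v_k}>\frac{E\sum_{k\le\tau}c_k}{E\sum_{k\le K}c_k}.
\end{equation}
\end{enumerate}
\end{corollary}

By (a), the least total budget with which any valid trial detects an effect $\Delta=\delta/\sqrt n$ with asymptotic power $1-\beta>\alpha$ is
\[
nb=(z_\alpha+z_\beta)^2\Lambda^2/\Delta^2 .
\]
If $v_k/c_k$ is nonincreasing along every path, then $\Gamma_k=v_k/c_k$ and $\Lambda=\sum_kE\sqrt{c_kv_k}$, which is Neyman's formula. Part (b) says that early discontinuation pays exactly when some rule resolves a larger share of the variance than its share of the cost.

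\subsection{Learning the Design from Study A}

When $\gamma\equiv\infty$, the law $P$ need not be known. Suppose that Study A has $n_A$ complete records and is independent of Study B. Call a function a \emph{step function} if it is a rational linear combination of the constant $1$ and indicators of boxes with rational corners. Fix an enumeration of all pairs $(\pi,m)$ of the following kind. The design $\pi$ consists of step functions and has $\inf\pi_K>0$. For $k<K$, $m_k$ is a $[0,1]$-valued step function of $\Xb_k$, and $m_K=Y$. Define $D^m_k$ by (\ref{D}) with $m$ in place of $\mu$, and let
\[
\psi(u,X)=\sum_k\frac{\one\{u\le\pi_k\}}{\pi_k}D_k^m,\qquad \ell(X)=\int_0^1\psi(u,X)^2du .
\]
Put $M=\lceil\log\{1+\min(n,n_A)\}\rceil$. Among the first $M$ pairs, keep those for which $\sup|\psi|\le M$ and the Study A average of $\sum_kc_k\pi_k$ is at most $b-1/M$. Select the one with the smallest Study A average of $\ell$; if none remains, do not reject. Run the trial of Section 3.3 with the selected $\pi$ in place of $\pi^n$, with $\xi_i$ equal to $\psi(U_i,\cdot)$ evaluated at the record of candidate $i$, and with $\rho_n=M$.

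\begin{theorem}\label{learn}
Let $\gamma\equiv\infty$. This trial is valid for every $n$, whatever the data in Study A. If Study A is a random sample from $P$ or from $P_n$, and $n_A\to\infty$ at any rate, then its power under $P_n$ tends to $\Phi(\sqrt{\I}-z_\alpha)$.
\end{theorem}

\noindent The proof is in Appendix D. A single procedure is thus optimal at every $P$. An unrepresentative Study A can reduce its power but cannot inflate its Type 1 error.

\section{Example}

We compare the optimal design with existing kinds of design in a family that can be solved exactly. Take $K=3$, $p=1/2$, $\gamma\equiv\infty$, no covariates and no deadline. Fix $N\ge2$. Under $P$, let $\omega_1,\omega_2,\omega_3$ be fair random signs and let $I$ be Bernoulli with mean $N^{-4}$, all independent of each other and of $G$. Set
\[
S_1=\omega_1,\qquad S_2=(\omega_2,I),\qquad Y=\tfrac12+\tfrac16(\omega_1+\omega_2/N+I\omega_3).
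\]
The first marker is a rough predictor. The second refines it and flags a few patients whose outcome is still in doubt. Let $(c_0,c_1,c_2,c_3)=(\frac12,\frac12,N^2,N^8)$. Then
\[
(v_0,v_1,v_2,v_3)=\tfrac19(0,1,N^{-2},I),\qquad (\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3)=\tfrac19(1,2,N^{-4},IN^{-8}),
\]
and (\ref{Lambda}) gives $\Lambda=\frac13+\frac13+\frac13=1$. The budget that a design needs for a given power is proportional to $V(\pi)C(\pi)$. For the optimal design this product equals $1$ for every $N$.

If $\pi$ depends only on baseline information, the Cauchy--Schwarz inequality gives
\[
V(\pi)C(\pi)\ge E(v_3/\pi_3)E(c_3\pi_3)\ge N^4/9.
\]
Next consider two-phase designs, which subsample at most once after the first marker. We let the time of subsampling depend on the history, and we let patients with $I=0$ be dropped freely. Thus we require only that $\pi_2=\pi_1$ or $\pi_3=\pi_2$ when $I=1$. The event $\mathcal E=\{\pi_2=\pi_1\}$ and the probability $\pi_2$ are determined before $I$ is seen, so
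\begin{align*}
V(\pi)C(\pi)&\ge E(v_1/\pi_1)E(c_2\pi_1\one_{\mathcal E})\ge N^2P(\mathcal E)^2/9,\\
V(\pi)C(\pi)&\ge E(v_2/\pi_2)E(c_3\pi_2I\one_{\mathcal E^c})\ge N^2P(\mathcal E^c)^2/9 .
\end{align*}
Every such design therefore costs at least $N^2/36$ times the optimum. Finally, Neyman's rule cannot be applied visit by visit: since $v_0=0$, it would enroll nobody.

\section{Discussion}

We have determined how the power of a trial depends on its budget, its deadline, and the trust placed in its markers, and we have given a trial that achieves this power. The results separate two benefits of a surrogate. A marker that predicts the outcome allows follow-up to be thinned, and this saving needs no surrogacy assumption. A marker that is also trusted allows follow-up to be abandoned for some patients. Evaluating (\ref{value}) at the proposed tolerances and at $\gamma\equiv\infty$ shows, before the trial starts, how much power the untestable assumptions provide.

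There are limitations. Optimality is a first-order statement at local alternatives, and the correction in (\ref{test}) is conservative at moderate sample sizes. Finite tolerances must come from outside the trial, and Theorem \ref{learn} treats only the case without them. Its enumeration is meant to show what is attainable; in practice one would fit the conditional expectations in (\ref{rec}) by regression. The outcome is bounded, and the randomization probability and the order of measurements are fixed. We do not optimize over which markers to skip when each has its own fee, and we do not treat dropout chosen by patients. The example establishes that the gains can be unbounded, but their size in a particular disease is an empirical question.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Angelopoulos, A. N., Eisenstein, J., Berant, J., Agarwal, A. and Fisch, A. (2025). Cost-optimal active AI model evaluation. arXiv:2506.07949.

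Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.

Bank, P. and El Karoui, N. (2004). A stochastic representation theorem with applications to optimization and obstacle problems. \emph{Annals of Probability} 32, 1030--1067.

Brawand, N. et al. (2026). Active multiple-prediction-powered inference. arXiv:2605.08429.

Cowen-Breen, C. et al. (2026). Multiple-prediction-powered inference. arXiv:2603.27414.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics} 22, 238--270.

Gilbert, P. B., Yu, X. and Rotnitzky, A. (2014). Optimal auxiliary-covariate-based two-phase sampling design for semiparametric efficient estimation of a mean or mean difference, with application to clinical trials. \emph{Statistics in Medicine} 33, 901--917.

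Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. \emph{Journal of the Royal Statistical Society B} 41, 148--177.

Glasserman, P. and Staum, J. (2001). Stopping simulated paths early. \emph{Proceedings of the 2001 Winter Simulation Conference}.

Glasserman, P. and Staum, J. (2003). Resource allocation among simulation time steps. \emph{Operations Research} 51, 908--921.

Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Kallus, N. and Mao, X. (2025). On the role of surrogates in the efficient estimation of treatment effects with limited outcome data. \emph{Journal of the Royal Statistical Society B} 87, 480--509.

Karatzas, I. and Shreve, S. E. (1984). Connections between optimal stopping and singular stochastic control I. Monotone follower problems. \emph{SIAM Journal on Control and Optimization} 22, 856--877.

Knowlton, R. and Parast, L. (2025). Efficient testing using surrogate information. arXiv:2504.15273.

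Luenberger, D. G. (1969). \emph{Optimization by Vector Space Methods}. Wiley.

Neyman, J. (1938). Contribution to the theory of sampling human populations. \emph{Journal of the American Statistical Association} 33, 101--116.

Parast, L., Cai, T. and Tian, L. (2019). Using a surrogate marker for early testing of a treatment effect. \emph{Biometrics} 75, 1253--1263.

Pepe, M. S. (1992). Inference using surrogate outcome data and a validation sample. \emph{Biometrika} 79, 355--365.

Prentice, R. L. (1989). Surrogate endpoints in clinical trials: definition and operational criteria. \emph{Statistics in Medicine} 8, 431--440.

Rath, A., Grittmann, P., Herholz, S., Weier, P. and Slusallek, P. (2022). EARS: efficiency-aware Russian roulette and splitting. \emph{ACM Transactions on Graphics} 41(4).

Rhee, C.-H. and Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. \emph{Operations Research} 63, 1026--1043.

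Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1995). Analysis of semiparametric regression models for repeated outcomes in the presence of missing data. \emph{Journal of the American Statistical Association} 90, 106--121.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Annals of Statistics} 28, 756--778.

Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176.

Tsiatis, A. A. and Davidian, M. (2022). Group sequential methods for interim monitoring of randomized clinical trials with time-lagged outcome. arXiv:2204.10739.

VanderWeele, T. J. (2013). Surrogate measures and consistent surrogates. \emph{Biometrics} 69, 561--565.

Wang, S., Zhang, W., Yang, L. and Li, K. (2026). Adaptive sampling of costly outcomes in randomized clinical trials. arXiv:2609.36387.

Weber, R. (1992). On the Gittins index for multiarmed bandits. \emph{Annals of Applied Probability} 2, 1024--1033.

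Zrnic, T. and Cand\`es, E. J. (2024). Active statistical inference. \emph{Proceedings of the 41st International Conference on Machine Learning}.

\endgroup

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix A}

Here we prove Lemma \ref{dual} and Theorem \ref{bound}. We use three standard results.
\begin{itemize}
\item \emph{Lagrange duality} (Luenberger, 1969, Section 8.6). Let $f$ and $h$ be real convex functions on a convex set, with $h<0$ somewhere and $\inf\{f:h\le0\}$ finite. This infimum equals $\max_{\lambda\ge0}\inf(f+\lambda h)$. For a maximizing $\lambda$, any constrained minimizer minimizes $f+\lambda h$ and has $\lambda h=0$.
\item \emph{The minimax theorem} (Sion, 1958). If $f(x,y)$ is concave and continuous in $x$ on a compact convex set, and convex and continuous in $y$ on a convex set, then $\max_x\inf_yf=\inf_y\max_xf$.
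\item \emph{The martingale central limit theorem} (Hall and Heyde, 1980, Corollary 3.1). Consider uniformly bounded martingale differences whose conditional variances have sum $nJ+o_p(n)$, for a constant $J$. Their sum divided by $\sqrt n$ converges in law to $N(0,J)$.
\end{itemize}
Identify designs that agree $P$-almost surely. Then $\Pi_b$ is a closed, bounded, convex subset of $L^2(P)^{K+1}$, and so it is weakly compact.

\begin{proof}[Proof of Lemma \ref{dual}]
By (C2), $\calG$ is nonempty, so $\I<\infty$. A small constant design $\pi\equiv\epsilon$ lies in $\Pi_b$, and the Cauchy--Schwarz inequality gives $\I\ge\epsilon\delta^2/\sum_kE(v_k)>0$.

For $x\ge0$ let $f_k(t,x)=\sup\{(2ty-xy^2)v_k:y\ge0,\ yv_k\le\gamma_k\}$. This is zero if $t=0$ or $v_k=0$. Otherwise the expression increases in $y$ up to $\min(t/x,\gamma_k/v_k)$, which gives
\begin{equation}\label{f}
f_k(t,x)=\begin{cases}t^2v_k/x,&x\ge tv_k/\gamma_k,\\ 2t\gamma_k-x\gamma_k^2/v_k,&x<tv_k/\gamma_k.\end{cases}
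\end{equation}
In both cases $f_k(t,x)=\int_x^\infty r_k(u)\,du$. Take $g_k$ to be the maximizing $y$, truncated at a level that tends to infinity. Monotone convergence yields
\begin{equation}\label{Fsup}
F(t,\pi)=\sup_g\sum_kE\{(2tg_k-\pi_kg_k^2)v_k\},
\end{equation}
where $g$ ranges over bounded predictable $g\ge0$ with $g_kv_k\le\gamma_k$. Set $F(0,\pi)=0$.

The value $\I(\pi)$ is unchanged if the strict inequality defining $\calG$ is made weak, as one sees by mixing with a fixed element of $\calG$. Lagrange duality with multiplier $2t$ now gives $\I(\pi)=\max_{t\ge0}\{2t\delta-F(t,\pi)\}$. As an infimum of continuous linear functions, $\I(\pi)$ is weakly upper semicontinuous, so it attains its supremum on $\Pi_b$. The corresponding $t$ is positive because $\I>0$.
\end{proof}

The next lemma is the usual solution of a finite-horizon stopping problem.

\begin{lemma}\label{stop}
Let $x$ be bounded and predictable, and let $0\le h\le K$. Put $B_{h+1}=0$ and $B_k=x_k+E\{(B_{k+1})_+\mid\Xb_{k-1}\}$ for $k\le h$. The maximum of $E\sum_{k\le\tau}x_k$ over stopping rules $\tau\le h$ is $(B_0)_+$. It is attained by the rule that attends visits as long as $B_k>0$, and by the rule that attends them as long as $B_k\ge0$. Every optimal rule lies between these two almost surely.
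\end{lemma}

\begin{proof}
Substitute the recursion for $x_k$ and use the predictability of $\one\{\tau\ge k\}$. This gives
\[
E\sum_{k\le\tau}x_k=(B_0)_+-\sum_{k=0}^hE\big[\one\{\tau\ge k\}(-B_k)_++\one\{\tau=k-1\}(B_k)_+\big].
\]
The subtracted sum is nonnegative. It vanishes exactly when the rule never attends a visit with $B_k<0$ and never stops just before one with $B_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Write $E_n$ for expectation under $P_n$. For any fixed bounded $\phi$,
\begin{equation}\label{tv}
E_n\big|E_n(\phi\mid\Xb_{k-1})-E(\phi\mid\Xb_{k-1})\big|=O(n^{-1/2}).
\end{equation}
Indeed, if $s(\Xb_{k-1})$ is the sign of the difference, the left side is the $P_n$-mean of $s\{\phi-E(\phi\mid\Xb_{k-1})\}$. This function is bounded and has $P$-mean zero, so (C3) applies.

Fix $J>\I$. By the minimax theorem there is a $g\in\calG$ with
\[
J_0=\max_{\pi\in\Pi_b}\sum_kE(\pi_kg_k^2v_k)<J.
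\]
By Lagrange duality there is a $\lambda\ge0$ such that $x_k=g_k^2v_k-\lambda c_k$ satisfies
\begin{equation}\label{lp}
\sum_kE(\pi_kx_k)\le J_0-\lambda b\qquad\text{for all }\pi\in\Pi.
\end{equation}

\emph{Step 1: a null law close to $P_n$.} Let $v_{nk}$ be the conditional variance of $D_k$ given $\Xb_{k-1}$ under $P_n$. By (\ref{tv}), both $d_k(P_n)$ and $v_{nk}-v_k$ tend to zero in $L^1(P_n)$. Put $g_{nk}=g_k$ where $v_{nk}\le v_k$, and $g_{nk}=g_kv_k/v_{nk}$ elsewhere. Then
\begin{equation}\label{gn}
g_{nk}v_{nk}=g_k\min(v_k,v_{nk})\le\gamma_k,\qquad g_{nk}^2v_{nk}\le g_k^2v_k .
\end{equation}
The variables $\zeta_{nk}=g_{nk}\{D_k-d_k(P_n)\}$ are uniformly bounded martingale differences under $P_n$. For large $n$, define $Q_n$ by multiplying the $k$th conditional law of $P_n$ by $1-\zeta_{nk}/\sqrt n$, for each $k$. Since $\zeta_{n0}$ depends only on $W$, the randomization is preserved. Also
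\[
d_k(Q_n)=d_k(P_n)-g_{nk}v_{nk}/\sqrt n,
\]
so $Q_n$ satisfies (C1), by (C3) and (\ref{gn}). Expanding the product of the densities in (\ref{tel}), and using orthogonality of martingale differences,
\[
\sqrt n\{\Delta(P_n)-\Delta(Q_n)\}=\sum_{j,k}E_n(\zeta_{nj}D_k)+o(1)=\sum_kE_n(g_{nk}v_{nk})+o(1).
\]
The right side tends to $\sum_kE(g_kv_k)>\delta$. Hence $\Delta(Q_n)<0$ for large $n$, and the trial rejects under $Q_n$ with probability at most $\alpha$.

\emph{Step 2: no trial collects information above $J_0$.} Let $\sum^{\rm obs}$ denote a sum over the visits that the trial observes, in the order observed. There are at most $(K+1)n$ of them. Candidates are independent, and each choice depends only on the past. So, given the past of the whole trial, a newly observed $X_k$ follows its conditional law given that candidate's own $\Xb_{k-1}$.

Consider a candidate whom the deadline allows to reach visit $h$ at most. Let $B_k^h$ be the variables of Lemma \ref{stop} for the sequence $x$. Whatever last visit $\tau\le h$ is realized, the following holds path by path:
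\begin{equation}\label{path}
\sum_{k\le\tau}x_k\le(B_0^h)_++\sum_{k\le\tau}\big[(B^h_{k+1})_+-E\{(B^h_{k+1})_+\mid\Xb_{k-1}\}\big].
\end{equation}
This follows from the recursion, $B_k^h\le(B_k^h)_+$ and $(B^h_{\tau+1})_+\ge0$. Sum (\ref{path}) over candidates. By (\ref{tv}), replacing $E$ by $E_n$ in the brackets changes the total by $O_p(\sqrt n)$ under $P_n$. After this replacement the brackets are bounded martingale differences in the order observed, so their total is $O_p(\sqrt n)$. The proportion of candidates with horizon $h$ tends to $a_h-a_{h+1}$. Therefore
\[
n^{-1}{\textstyle\sum^{\rm obs}}x_k\le\sum_{h=0}^K(a_h-a_{h+1})(B_0^h)_++o_p(1).
\]
Let $\tau_h$ be an optimal rule in Lemma \ref{stop}. Then $\pi_k=\sum_h(a_h-a_{h+1})\one\{\tau_h\ge k\}$ is a design, and the sum on the right equals $\sum_kE(\pi_kx_k)$. By (\ref{lp}), (\ref{gn}) and the budget $\sum^{\rm obs}c_k\le nb$,
\[
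J_n:=n^{-1}{\textstyle\sum^{\rm obs}}g_{nk}^2v_{nk}\le J_0+o_p(1).
\]

\emph{Step 3: the power.} After the trial ends, append $\lfloor n(J-J_n)_+\rfloor$ independent signs $\zeta$, with mean $0$ under $P_n$ and mean $-n^{-1/2}$ under $Q_n$. The test may ignore them. The choices made by the trial cancel from the likelihood ratio of the extended data. That ratio is therefore $\mathcal L_n=\prod(1-\zeta/\sqrt n)$, where the product runs over the observed $\zeta_{nk}$ and the signs.

Under $P_n$ these $O(n)$ variables are bounded martingale differences whose conditional variances sum to $nJ+o_p(n)$. By Chebyshev's inequality, their squares also sum to $nJ+o_p(n)$. A Taylor expansion of the logarithm and the martingale central limit theorem show that $\mathcal L_n$ converges in law to $\mathcal L=\exp(\sqrt J\mathcal N-J/2)$, with $\mathcal N$ standard normal.

Let $\varphi_n$ indicate rejection. Step 1 gives $E_n(\varphi_n\mathcal L_n)\le\alpha$. So for any $\kappa>0$,
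\[
E_n(\varphi_n)\le\kappa\alpha+E_n(1-\kappa\mathcal L_n)_+\longrightarrow\kappa\alpha+E(1-\kappa\mathcal L)_+ .
\]
Choose $\kappa$ so that $\{\kappa\mathcal L<1\}=\{\mathcal N<\sqrt J-z_\alpha\}$. Then $E(\mathcal L\one\{\kappa\mathcal L<1\})=\alpha$, and the limit equals $\Phi(\sqrt J-z_\alpha)$. Let $J\downarrow\I$.
\end{proof}

\section*{Appendix B}

Here we prove Theorem \ref{attain}. We use the Berry--Esseen inequality, whose constant is less than one, in the following form. If the $\xi_i$ are independent, $|\xi_i|\le\rho$ and $s^2=\sum_i\var(\xi_i)$, then the distribution function of $\sum_i(\xi_i-E\xi_i)/s$ is uniformly within $2\rho/s$ of $\Phi$.

\begin{lemma}\label{level}
Let the $\xi_i$ be independent, with $|\xi_i|\le\rho$ and $\sum_iE\xi_i\le0$. If $0<\eta\le\alpha/3$, then
\[
\Pr\Big\{\sum_i\xi_i>z_{\alpha-2\eta}\Big(\sum_i\xi_i^2\Big)^{1/2}+2\rho\eta^{-3/2}\Big\}\le\alpha .
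\]
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_i(\xi_i-E\xi_i)$, so that $\Sigma\ge\sum_i\xi_i$. If $s<2\rho/\eta$, the event implies $\Sigma>2\rho\eta^{-3/2}$, which has probability at most $\eta$ by Chebyshev's inequality.

Suppose that $s\ge2\rho/\eta$, and let $q^2=\sum_iE\xi_i^2\ge s^2$. Since $\var(\sum_i\xi_i^2)\le\rho^2q^2$, we have $\sum_i\xi_i^2\ge q^2-q\rho/\sqrt\eta$ outside an event of probability at most $\eta$. This inequality implies $(\sum_i\xi_i^2)^{1/2}\ge s-\rho/\sqrt\eta$. As $0<z_{\alpha-2\eta}\le\eta^{-1/2}$, the event in the lemma then implies $\Sigma>z_{\alpha-2\eta}s$. By the Berry--Esseen inequality, this has probability at most $\alpha-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attain}]
Define the $\xi_i$ as if the budget were never exhausted. They are independent. Validity follows from (\ref{lower}) and Lemma \ref{level}, because ending the trial early can only prevent a rejection.

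Under $P_n$, the scheduled cost divided by $n$ has mean at most $(1-\epsilon_n)b+O(\epsilon_n^2)+O(n^{-1/2})$ and variance $O(1/n)$. So the budget suffices with probability tending to one.

Let $\sigma_n^2=\sum_kE(w_k^2v_k/\pi_k^n)$ and $\beta_n=\sum_kE(e_k)$. Checking the two cases of (\ref{f}) gives
\[
F(t_n,\pi^n)=t_n^2\sigma_n^2+2t_n\beta_n.
\]
By (\ref{Fsup}), $F$ is nonincreasing in $\pi$ and homogeneous of degree one in $(t,\pi)$. Hence $F(t_n,\pi^n)\le(1-\epsilon_n)F(t,\pi^*)$, which is the inequality
\[
2t_n(\delta-\beta_n)\ge(1-\epsilon_n)\I+t_n^2\sigma_n^2 .
\]
It follows that $\sigma_n$ is bounded, and (C2) bounds it away from zero. By the arithmetic--geometric mean inequality,
\begin{equation}\label{snr}
(\delta-\beta_n)/\sigma_n\ge\sqrt{(1-\epsilon_n)\I}.
\end{equation}

Let $\xi_i^0$ be $\xi_i$ without the terms in $e_k$. Under $P$ and given $U_i$, it is a sum of martingale differences. So $E\xi_i^0=0$ and $n^{-1}\sum_iE(\xi_i^0)^2=\sigma_n^2$. Moreover $|\xi_i-\xi_i^0|=O(n^{-1/2}\log^4n)$. With the total variation bound in (C3), this gives
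\[
\max_i|E_n\xi_i|=o(1),\qquad n^{-1}\sum_iE_n\xi_i^2=\sigma_n^2+o(1).
\]
Condition (C3) also gives $w_kd_k(P_n)=d_k(P_n)$. So by (\ref{tel}),
\[
n^{-1/2}\sum_iE_n\xi_i=\sqrt n\,\Delta(P_n)-\sum_kE_n(e_k)=\delta-\beta_n+o(1).
\]
Chebyshev's inequality gives $n^{-1}\sum_i\xi_i^2=\sigma_n^2+o_p(1)$, and $\rho_n\eta_n^{-3/2}=o(\sqrt n)$. By the Berry--Esseen inequality, the power is $\Phi\{(\delta-\beta_n)/\sigma_n-z_\alpha\}+o(1)$. Now (\ref{snr}) bounds its lower limit, and Theorem \ref{bound} bounds its upper limit.
\end{proof}

\section*{Appendix C}

\begin{proof}[Proof of Theorem \ref{design}]
Fix any $t>0$ and $\lambda\ge0$. Let $h(u)=\max\{k:a_k\ge u\}$, with $\max\emptyset=-1$. For a design $\pi$, let $\tau_u=\max\{k:\pi_k\ge u\}$. Since $\{\tau_u\ge k\}=\{\pi_k\ge u\}$, this is a stopping rule with $\tau_u\le h(u)$. By Tonelli's theorem,
\begin{equation}\label{layer}
F(t,\pi)+\lambda C(\pi)=\int_0^\infty E\Big\{\lambda\sum_{k\le\tau_u}c_k+\sum_{k>\tau_u}r_k(u)\Big\}du .
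\end{equation}
For $u>1$ the integrand equals $L_{t,\lambda}(u)$. For $u\le1$, apply Lemma \ref{stop} with $x_k=r_k(u)-\lambda c_k$ and $h=h(u)$. Its recursion is (\ref{rec}). So the integrand is at least $L_{t,\lambda}(u)$, with equality exactly when $\tau_u$ is optimal.

By backward induction, $B_k(u)$ is jointly measurable and nonincreasing in $u$. Hence $\underline\pi$ and $\overline\pi$ are designs. For each history, and for all but one value of $u>0$,
\[
u\le\underline\pi_k\iff u\le a_k\text{ and }B_j(u)>0\text{ for all }j\le k.
\]
The same holds for $\overline\pi$ with $B_j(u)\ge0$. By Fubini's theorem, for almost every $u$ the rules $\tau_u$ of these two designs are the two extreme optimal rules of Lemma \ref{stop}. Thus both designs minimize (\ref{layer}), and
\begin{equation}\label{min}
\min_{\pi\in\Pi}\{F(t,\pi)+\lambda C(\pi)\}=\int_0^\infty L_{t,\lambda}(u)\,du .
\end{equation}
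This value is finite, as a constant design shows. Any other minimizer $\pi$ therefore has $\tau_u$ optimal for almost every $u$. Since $\pi_k=\int_0^\infty\one\{\tau_u\ge k\}du$, Lemma \ref{stop} gives $\underline\pi\le\pi\le\overline\pi$ almost surely.

By (\ref{Fsup}), $F(t,\cdot)$ is convex and weakly lower semicontinuous, so it has a minimizer $\pi^\circ$ on $\Pi_b$. Apply Lagrange duality on the set of designs with finite $F$, where a small constant design is strictly feasible. With (\ref{min}) this gives
\[
F(t,\pi^\circ)=\max_{\lambda\ge0}\Big\{\int_0^\infty L_{t,\lambda}(u)\,du-\lambda b\Big\}.
\]
Formula (\ref{value}) now follows from Lemma \ref{dual}.

Take $t$ and $\lambda$ as in the theorem. Then $\pi^\circ$ is a minimizer in (\ref{min}), and $\lambda\{C(\pi^\circ)-b\}=0$. In particular, $C(\underline\pi)\le C(\pi^\circ)\le C(\overline\pi)$. If $\lambda=0$, then $\underline\pi\in\Pi_b$ and $F(t,\underline\pi)=F(t,\pi^\circ)$. If $\lambda>0$, then $C(\pi^\circ)=b$, so some convex combination $\pi^*$ has cost $b$. By convexity it is also a minimizer in (\ref{min}), and hence $F(t,\pi^*)=F(t,\pi^\circ)$.
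\end{proof}

\begin{proof}[Proof of Corollary \ref{gittins}]
(a) By (C2), $R_0(0)=\sum_kE(v_k)>0$, so $\Gamma_0$ and $\Lambda$ are positive. Take $t=b/\Lambda$ and $\lambda=1$ in (\ref{rec}). For $u\le1$, backward induction gives $B_k(u)=(t/u)^2R_k(u^2/t^2)$, so $\underline u_k=\min(1,t\sqrt{\Gamma_k})$. As $t\sqrt{\Gamma_0}<1$, the design $\underline\pi$ is the stated $\pi^*$, and $C(\pi^*)=t\Lambda=b$.

By the proof of (\ref{min}), $\pi^*$ minimizes $t^2V+C$ over $\Pi$. It therefore minimizes $V$ over $\Pi_b$. For $s$ near $1$, $s\pi^*$ is also a design, so $t^2V(\pi^*)/s+sb$ is minimized at $s=1$. This gives $V^*=b/t^2=\Lambda^2/b$.

(b) The product $V(\pi)C(\pi)$ is unchanged by rescaling $\pi$. Part (a), applied to small budgets, shows that its minimum over designs with finite $V$ is $\Lambda^2$. A constant design has product $\bar v\bar c$, where $\bar v=\sum_kE(v_k)$ and $\bar c=\sum_kE(c_k)$.

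If (\ref{worth}) holds, consider $\pi_k=(1+s\one\{k\le\tau\})/2$. The right derivative of $\log\{V(\pi)C(\pi)\}$ at $s=0$ is the right side of (\ref{worth}) minus the left side, which is negative. So $\Lambda^2<\bar v\bar c$.

If (\ref{worth}) fails for every $\tau$, apply this to the rules $\tau_u$ of a design $\pi$ and integrate over $u$. We obtain $\sum_kE(\pi_kv_k)\le(\bar v/\bar c)C(\pi)$. By the Cauchy--Schwarz inequality,
\[
\bar v^2\le V(\pi)\sum_kE(\pi_kv_k)\le(\bar v/\bar c)V(\pi)C(\pi),
\]
and so $\Lambda^2=\bar v\bar c$.
\end{proof}

\section*{Appendix D}

\begin{proof}[Proof of Theorem \ref{learn}]
Identity (\ref{tel}) holds with $D^m_k$ in place of $D_k$. So, given Study A, $\sum_iE_Q\xi_i=n\Delta(Q)$ for every $Q$. Validity follows from Lemma \ref{level}.

\emph{Step 1: the list contains nearly optimal pairs.} Integrating over $u$ gives
\[
\ell=\sum_{j,k}D_j^mD_k^m/\max(\pi_j,\pi_k).
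\]
For $m=\mu$, orthogonality gives $E(\ell)=V(\pi)$. Mix an optimal design, with weight $1-s$, and a positive constant design of cost less than $b$. The mixture $\pi'$ is bounded away from zero, with $C(\pi')<b$ and $V(\pi')\le V^*/(1-s)$.

Step functions are dense in $L^1$ of any Borel law on a Euclidean space. So $(\pi',\mu)$ is a limit in probability of listed pairs whose designs have a common positive lower bound. Here the constraints are restored by clipping at rational levels and taking running minima. Both $\mu_0(W,0)$ and $\mu_0(W,1)$ are approximated, because $0<p<1$. By bounded convergence, for every $\epsilon>0$ some listed pair has $C(\pi)<b$ and $E(\ell)<V^*+\epsilon$.

\emph{Step 2: the selected pair is nearly optimal.} The selection compares at most $2M$ averages of functions bounded by $O(M^2)$. By Chebyshev's inequality, a union bound and (C3), they all differ from their $P$-means by $O_p(M^{5/2}e^{-M/2})=o_p(1/M)$. Thus each fixed pair from Step 1 is kept with probability tending to one. The selected pair satisfies $E(\ell)\le V^*+o_p(1)$, and $C(\pi)\le b-1/(2M)$ with probability tending to one. As $M=O(\log n)$, the budget then suffices with probability tending to one.

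\emph{Step 3: the variance.} Condition on Study A, and suppose that the selected $\pi$ lies in $\Pi_b$. Let $\xi_i^0$ be $\xi_i$ with $\mu$ in place of $m$. Under $P$, each $\xi_i^0$ has mean zero, and their average variance is $V(\pi)$. Moreover
\[
n^{-1}\sum_i\mathrm{Cov}(\xi_i,\xi_i^0)=\sum_{j,k}E\frac{D_j^mD_k}{\max(\pi_j,\pi_k)}=\sum_kE\Big(\frac{D_k}{\pi_k}\sum_{j\ge k}D_j^m\Big)=V(\pi).
\]
The terms with $j<k$ vanish because $D_k$ is a martingale difference. The last equality uses $\sum_{j\ge k}D_j^m=Z(Y-m_{k-1})$ for $k\ge1$, and $E(\sum_jD_j^m\mid W)=D_0$ for $k=0$. By the Cauchy--Schwarz inequality,
\[
V^*\le V(\pi)\le n^{-1}\sum_i\var(\xi_i)\le n^{-1}\sum_iE\xi_i^2=E(\ell)\le V^*+o_p(1).
\]
Passing from $P$ to $P_n$ changes these averages by $O(M^2n^{-1/2})=o(1)$. Also $n^{-1/2}\sum_iE_n\xi_i\to\delta$. As in Appendix B, the conditional power converges in probability to $\Phi(\delta/\sqrt{V^*}-z_\alpha)$. Bounded convergence and (\ref{V}) complete the proof.
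\end{proof}

\end{document}
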